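# Random Field Criticality in the LiHo$_x$Y$_{1-x}$F$_4$ Quantum Ising Magnet: a New Fixed Point in a Transverse Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** In LiHo$_x$Y$_{1-x}$F$_4$, a field $B_x$ transverse to the easy axis generates both quantum fluctuations and correlated longitudinal random fields. The ferromagnetic transition at $x<1$ and $B_x\neq0$ is therefore usually assigned to the dipolar random field Ising universality class. We examine two questions: (i) do the correlations or the quantum fluctuations affect the critical behaviour, and (ii) is the model behind this assignment complete? We find that the answer to both is no. The transverse field gives the energy density a magnetic moment, whose coupling to the dipolar field destabilizes the dipolar random field fixed point whenever the specific heat there diverges. In $d=5-\epsilon$ dimensions the flow ends at a new, stable, zero-temperature fixed point with three distinct correlation length exponents. We compute these to first order in $\epsilon$ and show that $\alpha=2(\nu_\parallel-\nu_\perp)$ and $\gamma=2(\nu_z-\nu_\perp)$ to all orders. In three dimensions the conclusion is conditional on the sign of one specific heat exponent.

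## 1. The diluted LiHo$_x$Y$_{1-x}$F$_4$ material

### 1.1 Dipolar ferromagnetism and random fields

LiHoF$_4$ is a uniaxial dipolar ferromagnet [1–3] whose order can be suppressed by a field $B_x$ perpendicular to the easy axis [4, 5]. When a fraction $1-x$ of the Ho$^{3+}$ ions is replaced by Y$^{3+}$, the same field acts through the off-diagonal dipolar couplings to produce random fields along that axis [6, 7]. Schechter [8] argued that the diluted ferromagnet is then equivalent, at long distances, to an Ising model with uncorrelated random fields. That model, with dipolar forces included, had been studied by Nattermann [9]. Later work has concentrated on the position of the phase boundary [10, 11].

With short-range forces and uncorrelated random fields, even the quantum transition is controlled by the classical zero-temperature fixed point [12]. In their review, Gingras and Henelius [1] left open what this implies for the correlated fields of LiHo$_x$Y$_{1-x}$F$_4$. We find that the controlling fixed point is again fluctuationless, but that it is a different one.

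Section 2 holds in any dimension and uses the standard scaling hypothesis for a continuous random field transition [13]. Section 3 is a one-loop renormalization group calculation, controlled for small $\epsilon=5-d$.

### 1.2 Microscopic model and induced random fields

We start from

$$
H=\sum_i n_iH^{\rm ion}_i(B_x)+\frac{(g_L\mu_B)^2}{2}\sum_{i\ne j}n_in_j\mathcal L^{\mu\nu}_{ij}J_i^\mu J_j^\nu+H_{\rm ex}. \tag{1}
$$

Here $H^{\rm ion}$ contains the crystal field, Zeeman and hyperfine terms, $\mathcal L$ is the dipolar tensor and $H_{\rm ex}$ is the exchange. The occupation numbers $n_i\in\{0,1\}$ are independent with mean $x$. The induced longitudinal field is [7]

$$
h_i=h_0\,n_i\sum_j\mathcal L^{zx}_{ij}n_j,\qquad h_0\propto\langle J^x\rangle .
$$

Write $n_i=x+\delta_i$. Since $\sum_j\mathcal L^{zx}_{ij}=0$, we have $h_i=h_0\sum_j\mathcal L^{zx}_{ij}(x\delta_j+\delta_i\delta_j)$. The two terms are uncorrelated, so the power spectrum, averaged over sublattices, is

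$$
S(\mathbf k)=h_0^2\Big[x^3(1-x)\,|\mathcal L^{zx}(\mathbf k)|^2+x^2(1-x)^2\sum_j(\mathcal L^{zx}_{ij})^2\,(1+\cos\mathbf k\cdot\mathbf R_{ij})\Big]. \tag{2}
$$

At small $k$ the first term is proportional to $k_x^2k_z^2/k^4$ and carries the long-range correlations. The second becomes white noise, of a variance $\Delta\propto x^2(1-x)^2$ that agrees with the $(1-x)^2$ law of Ref. [8]. We keep the white noise and show in Section 2.3 that the first term is irrelevant.

### 1.3 Transverse field effects at long wavelengths

We split the dipolar interaction into a short-range part and a magnetostatic part, carried by a potential $\psi$. What remains is a short-range magnet in the *local* field $B_x\hat x-\nabla\psi$. Its distance $\tau$ from criticality depends on the transverse component of that field.

Let $\parallel$ denote the direction of the gradient of $\tau$ with respect to the in-plane field. For weak fields this is the direction of $B_x$. Let $\perp$ denote the other $d-2$ directions normal to $z$. The Landau functional for the easy-axis magnetization $\phi$ is

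$$
\begin{aligned}
\mathcal F=\int d^dR\,\Big\{&\frac{c_\parallel}{2}(\partial_\parallel\phi)^2+\frac{c_\perp}{2}(\nabla_\perp\phi)^2+\frac12\big(\tau+\lambda\,\partial_\parallel\psi\big)\phi^2+\frac u{4!}\phi^4-h\phi\\
&+\phi\,\partial_z\psi-\frac{\mu_\parallel}{2}(\partial_\parallel\psi)^2-\frac{\mu_\perp}{2}(\nabla_\perp\psi)^2\Big\}.
\end{aligned}\tag{3}
$$

Here $u>0$, $\overline{h(\mathbf R)h(0)}=\Delta\,\delta(\mathbf R)$, and $\mathcal F$ is maximized over $\psi$. The coupling

$$
\lambda=-\frac{\partial\tau}{\partial B_x}=\frac{\partial\tau}{\partial T}\,\frac{dT_c}{dB_x}
$$

vanishes by symmetry at $B_x=0$ and is nonzero wherever the phase boundary has a slope. Eliminating $\psi$ gives the magnetostatic energy

$$
\frac12\int_{\mathbf k}\frac{|\rho_{\mathbf k}|^2}{\mu_\parallel k_\parallel^2+\mu_\perp k_\perp^2},\qquad \rho=\partial_z\phi+\frac\lambda2\,\partial_\parallel\phi^2 . \tag{4}
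$$

The energy density $\phi^2$ thus carries a transverse moment $\lambda\phi^2/2$. A charge of this Burgers form is familiar from the magnetization ripple in ordered thin films [14].

The usual transverse field Ising model has $\lambda=0$, because its tunnelling amplitude is set by the applied field and not by the local one. In pseudospin language, $\lambda$ comes from the discarded dipolar terms, such as $\sigma^x_i\sigma^z_j$. These terms are known to add to the random fields [7] and to shift $T_c$ [11]. To our knowledge, their effect on the universality class of the random field transition has not been considered.

For power counting, take $k_z\sim k_\perp^2$, so that space has effective dimension $d+1$. The Gaussian random field energy exponent is $\theta=2$, and the upper critical dimension follows from $d+1-\theta=4$, giving $d=5$. There $\phi$ and $\psi$ both have dimension one, and **$\lambda$ is marginal together with $u$**.

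The crystal in the field is statistically invariant under inversion and under $(\phi,z)\to(-\phi,-z)$, and $\psi$ appears only through its gradient. With these constraints, Eq. (3) contains every term of dimension four or less, apart from total derivatives and the cross terms treated in Section 3.5. Random bonds and non-Gaussian cumulants of $h$ are irrelevant near $d=5$.

## 2. LiHo$_x$Y$_{1-x}$F$_4$ − magnetostatics and scaling

### 2.1 Scaling relations

Two properties of Eq. (3) hold to all orders.

First, each external $\psi$ leg of a loop diagram carries a factor $k_\parallel$. Hence $\mu_\perp$ and the coefficient of $\phi\,\partial_z\psi$ are not renormalized, as in other dipolar problems [15].

Second, the fluctuations see $\tau$ and $\partial_\parallel\psi$ only in the combination $\tau+\lambda\partial_\parallel\psi$. A uniform $\partial_\parallel\psi$ therefore costs $f(\tau+\lambda\partial_\parallel\psi)-\frac12\mu_\parallel(\partial_\parallel\psi)^2$, where $f$ is the free energy density.

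On the paramagnetic side, the disorder-averaged susceptibility at $k\to0$ is consequently

$$
\frac1{\chi(\mathbf k)}=\frac1\chi+\frac{k_z^2}{\mu_\perp k_\perp^2+\tilde\mu_\parallel k_\parallel^2},\qquad \tilde\mu_\parallel=\mu_\parallel-\lambda^2\frac{\partial^2f}{\partial\tau^2}. \tag{5}
$$

Measuring $\tau$ from the transition, $\chi\sim\tau^{-\gamma}$, and $\tilde\mu_\parallel\sim\tau^{-\alpha}$ if $\alpha>0$.

Suppose that $\chi(\mathbf k)/\chi$ is a function of $k_\parallel\xi_\parallel$, $k_\perp\xi_\perp$ and $k_z\xi_z$ in which all three terms of the fraction in Eq. (5) survive. This is the case at the fixed point of Section 3. Then $\xi_z^2\propto\chi\,\xi_\perp^2$ and $\xi_\parallel^2\propto\tilde\mu_\parallel\xi_\perp^2$. For $\alpha>0$ this gives

$$
\gamma=2(\nu_z-\nu_\perp),\qquad \alpha=2(\nu_\parallel-\nu_\perp). \tag{6}
$$

The first relation is the usual one for a uniaxial dipolar magnet. The second is due to the transverse field.

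### 2.2 Instability of the dipolar random field fixed point

Let $\alpha_0$ and $\nu_0$ be the exponents at $\lambda=0$, where neither $\mu$ is renormalized. The term $\mu(\nabla\psi)^2$ then scales as the singular free energy density $\tau^{2-\alpha_0}$, so $\partial_\parallel\psi\sim\tau^{1-\alpha_0/2}$. The shift $\lambda\partial_\parallel\psi$ of $\tau$ has relative size $\lambda\tau^{-\alpha_0/2}$. The eigenvalue of $\lambda^2$ is therefore

$$
y_{\lambda^2}=\alpha_0/\nu_0 . \tag{7}
$$

**If $\alpha_0>0$, the dipolar random field fixed point is unstable wherever $dT_c/dB_x\neq0$.** The argument parallels that for a compressible magnet [16], with the dipolar field in the role of the strain.

### 2.3 Correlated random fields and quantum fluctuations

The first term of Eq. (2) arises because dilution modulates the transverse magnetization, adding a source proportional to $\delta_i\,\partial_\parallel\psi$ to Eq. (3). A correlation volume $V$ has energy scale $\xi_\perp^\theta$. Its magnetostatic energy is of the same order, so $|\nabla\psi|\lesssim(\xi_\perp^\theta/V)^{1/2}$. The source contributes an energy

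$$
V^{1/2}|\nabla\psi|\lesssim\xi_\perp^{\theta/2}\ll\xi_\perp^\theta .
$$

Its variance thus has eigenvalue at most $-\theta$. The dipolar correlations of the random fields are irrelevant at any zero-temperature fixed point of Eq. (3).

The counting of Ref. [12] applies to thermal and quantum fluctuations. With $G$ the propagator, the one-loop corrections to $u$ from momenta near $\Lambda$ are

$$
\Delta\!\int_{\mathbf k}G^3\sim\Lambda^{-\epsilon},\qquad T\!\int_{\mathbf k}G^2\sim\Lambda^{2-\epsilon},\qquad \hbar\!\int_{\Omega,\mathbf k}(G^{-1}+\Omega^2)^{-2}\sim\Lambda^{3-\epsilon},
$$

the last applying at $T=0$. Temperature and quantum fluctuations are irrelevant, with eigenvalues $-2+O(\epsilon)$ and $-3+O(\epsilon)$. The static exponents found below therefore apply along the whole line $T_c(B_x)$ with $B_x\ne0$, including its $T=0$ end point.

## 3. LiHo$_x$Y$_{1-x}$F$_4$ − the anisotropic random field fixed point

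### 3.1 One-loop corrections

After eliminating the fluctuation of $\psi$, the Hessian of Eq. (3) around a background $(\phi,\psi)$ is

$$
G^{-1}=C+D^\dagger Q^{-1}D,\qquad D\,\delta\phi=\partial_z\delta\phi+\lambda\,\partial_\parallel(\phi\,\delta\phi).
$$

With $\mathbf p=(k_\parallel,\mathbf k_\perp)$, we use the notation

$$
\begin{gathered}
C=c_\parallel p_\parallel^2+c_\perp p_\perp^2+m,\qquad Q=\mu_\parallel p_\parallel^2+\mu_\perp p_\perp^2,\\
m=\tau+\lambda\partial_\parallel\psi+\tfrac12u\phi^2,\qquad \omega^2=QC .
\end{gathered}
$$

The fluctuation energy is $-\frac12hGh$. Its mean corrects $\mathcal F$. Its covariance between two backgrounds corrects the bare covariance $\Delta\int\phi_1\phi_2$:

$$
\delta\mathcal F=-\frac\Delta2\,{\rm Tr}\,G=-\Delta\,\partial_m\Big(\frac12{\rm Tr}\ln G^{-1}\Big),\qquad \delta\Big(\Delta\!\int\!\phi_1\phi_2\Big)=\frac{\Delta^2}2\,{\rm Tr}\,G_1G_2 . \tag{8}
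$$

For a uniform background, $G=Q/[(k_z+\lambda\phi p_\parallel)^2+\omega^2]$. The shift of $k_z$ drops out, and $\int G\,dk_z/2\pi=\frac12\sqrt{Q/C}$. The logarithmic part of $\delta\mathcal F$ per unit volume is $-\frac12Im^2$, with $I=\frac{3\Delta}{16}\int_{\mathbf p}Q^{1/2}C^{-5/2}$. Expanding $m^2$ gives

$$
\delta\tau=-Iu\tau,\qquad\delta\lambda=-Iu\lambda,\qquad\delta u=-3Iu^2,\qquad\delta\mu_\parallel=I\lambda^2 . \tag{9}
$$

For two uniform backgrounds,

$$
\int\frac{dk_z}{2\pi}G_1G_2=\frac{Q^2}{\omega\,[4\omega^2+\lambda^2p_\parallel^2(\phi_1-\phi_2)^2]} .
$$

The term in $\phi_1\phi_2$ gives

$$
\delta\Delta=\frac{\lambda^2\Delta^2}{16}\int_{\mathbf p}p_\parallel^2\,Q^{-1/2}C^{-5/2}. \tag{10}
$$

For the stiffnesses, take a $z$-independent background with Fourier components $\phi_{\mathbf q}$, and let primes denote evaluation at $\mathbf p'=\mathbf p+\mathbf q$. The matrix element of $G^{-1}$ linear in $\phi$ is $\lambda\phi_{\mathbf q}k_z(p'_\parallel/Q'+p_\parallel/Q)$. The diagonal element quadratic in $\lambda\phi$ is $\lambda^2\sum_{\mathbf q}|\phi_{\mathbf q}|^2p_\parallel'^2/Q'$. We use $\int k_z^2GG'\,dk_z/2\pi=QQ'/[2(\omega+\omega')]$ and symmetrize in $\mathbf p\leftrightarrow\mathbf p'$. The $\lambda^2$ part of $\frac12{\rm Tr}\ln G^{-1}$ per unit volume is then

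$$
\frac{\lambda^2}8\sum_{\mathbf q}|\phi_{\mathbf q}|^2\!\int_{\mathbf p}\frac{\big(p'_\parallel\sqrt{QC'}-p_\parallel\sqrt{Q'C}\big)^2}{\omega\omega'(\omega+\omega')}\simeq\frac{\lambda^2}{16}\sum_{\mathbf q}|\phi_{\mathbf q}|^2\!\int_{\mathbf p}\frac{(\mathbf q\cdot\mathbf b)^2}{\omega}
$$

to order $q^2$, where $\mathbf b=\hat e_\parallel+\frac12p_\parallel\nabla_{\mathbf p}\ln(C/Q)$. Applying $-\Delta\,\partial_m$, in units where $c_\parallel=c_\perp=1$, gives

$$
\delta c_{ij}\,q_iq_j=\frac{\lambda^2\Delta}{16}\int_{\mathbf p}\frac{(\mathbf q\cdot\mathbf b)^2+4(\mathbf q\cdot\mathbf b)(\mathbf q\cdot\mathbf p)\,p_\parallel/C}{Q^{1/2}C^{3/2}} . \tag{11}
$$

### 3.2 Flow equations

We integrate over all $k_z$ and over shells $c_\parallel p_\parallel^2+c_\perp p_\perp^2=c_\perp\Lambda_\ell^2$, with $\Lambda_\ell=\Lambda e^{-\ell}$. The dimensionless couplings are

$$
w=\frac{\lambda^2\Delta\,\Lambda_\ell^{-\epsilon}}{128\pi^2\mu_\perp^{1/2}c_\parallel^{3/2}c_\perp},\qquad v=\frac{u\mu_\parallel}{\lambda^2},\qquad a=\frac{\mu_\parallel c_\perp}{\mu_\perp c_\parallel}.
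$$

On the rescaled unit three-sphere, $t=\hat p_\parallel^2$ has weight $\frac2\pi\sqrt{(1-t)/t}$. Averages with this weight are written $\langle\cdots\rangle$. From here on, $Q=1+\kappa t$ with $\kappa=a-1$. Then

$$
b_\parallel=t+\frac{1-t}{Q},\qquad \mathbf b_\perp=\Big(1-\frac1Q\Big)\hat p_\parallel\hat{\mathbf p}_\perp .
$$

Let $\eta_\mu,\eta_\parallel,\eta_\perp,\eta_\Delta$ be the logarithmic derivatives of $\mu_\parallel,c_\parallel,c_\perp,\Delta$ with respect to $\ell$. Equations (9)–(11) give $\eta_j=w\,e_j(a)$, with

$$
\begin{aligned}
e_\mu&=\frac3a\langle Q^{1/2}\rangle, & e_\parallel&=\big\langle(b_\parallel^2+4tb_\parallel)Q^{-1/2}\big\rangle,\\
e_\Delta&=\langle tQ^{-1/2}\rangle, & e_\perp&=\tfrac13\big\langle t(1-t)(1-Q^{-1})(5-Q^{-1})Q^{-1/2}\big\rangle .
\end{aligned}\tag{12}
$$

Also, $d\ln\tau/d\ell=d\ln\lambda/d\ell=\frac13\,d\ln u/d\ell=-v\eta_\mu$. The flow is therefore triangular:

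$$
\begin{aligned}
\frac{d\ln a}{d\ell}&=w\,\Phi(a),\qquad \Phi=e_\mu+e_\perp-e_\parallel,\\
\frac{d\ln v}{d\ell}&=w\,e_\mu\,(1-v),\\
\frac{d\ln w}{d\ell}&=\epsilon-w\big(2ve_\mu+\tfrac32e_\parallel+e_\perp-e_\Delta\big).
\end{aligned}\tag{13}
$$

The known $\lambda=0$ fixed point lies at $w\to0$ and $v\to\infty$, with $v\eta_\mu=\epsilon/3$. It has $\alpha_0=\epsilon/6$. Near it, $1/v$ grows at the rate $\epsilon/3$, in agreement with Eq. (7).

To evaluate Eq. (12), put $A_s=\langle Q^s\rangle$ and $A_\pm=A_{\pm1/2}$. The derivative of $t^{1/2}(1-t)^{3/2}Q^s$ integrates to zero over $[0,1]$, which yields

$$
(s+2)A_{s+1}=\Big[\frac{a+3}2+s(a+1)\Big]A_s-sa\,A_{s-1}.
$$

In particular,

$$
\begin{aligned}
5A_{3/2}&=(2a+4)A_+-aA_-, & aA_{-3/2}&=3A_+-2A_-,\\
aA_{-5/2}&=2A_+-A_-, & 5a^2A_{-7/2}&=(8a+1)A_+-4aA_- .
\end{aligned}
$$

Substituting $t=(Q-1)/\kappa$ and $1-t=(a-Q)/\kappa$ in Eq. (12), we find

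$$
\begin{aligned}
e_\mu&=\frac{3A_+}a, & e_\parallel&=\frac{(4a-36)A_++(4a+28)A_-}{\kappa^2},\\
e_\Delta&=\frac{A_+-A_-}\kappa, & e_\perp&=\frac{(3a^2+26a+3)A_+-(10a^2+20a+2)A_-}{3a\kappa^2}.
\end{aligned}\tag{14}
$$

In terms of the complete elliptic integrals $\mathsf K$ and $\mathsf E$ of parameter $1-1/a$,

$$
A_-=\frac{4\sqrt a\,(\mathsf K-\mathsf E)}{\pi\kappa},\qquad A_+=\frac{4\sqrt a\,[\mathsf K+(a-2)\mathsf E]}{3\pi\kappa}.
$$

There is an independent check on these expressions. As $a\to\infty$, $Q$ ceases to depend on $\mathbf p_\perp$. The Parisi–Sourlas argument [17] then applies in the $\perp$ directions and requires $\eta_\Delta=\eta_\perp$. The two quantities come from different diagrams, and by Eq. (14) both $e_\Delta$ and $e_\perp$ indeed approach $A_+/a$.

### 3.3 Existence and stability of the fixed point

From Eq. (14),

$$
\Phi=\frac{2(58a+6)A_-}{3a\kappa^2}\,F,\qquad F=r-R,
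$$

where $r=A_+/A_-$ and $R=(11a^2+52a+1)/(58a+6)$. We now show that $\Phi$ has exactly one zero.

Differentiating the averages gives $2\kappa A_+'=A_+-A_-$ and $2\kappa A_-'=A_{-3/2}-A_-$. Hence

$$
2a\kappa\,r'=-3r^2+2(a+1)r-a .
$$

Subtracting $R'$ gives

$$
F'=\frac{2(a+1)-3(r+R)}{2a\kappa}\,F+\frac{3\kappa\,(3+310a-121a^2)}{2a\,(58a+6)^2}. \tag{15}
$$

The last term is negative for $a<1$, positive for $1<a<a_0\simeq2.57$, and negative for $a>a_0$. Up to a positive integrating factor, $F$ therefore decreases, increases and decreases on these three intervals.

Equation (12) gives $\Phi(1)=3+0-2=1$, so $F>0$ on both sides of $a=1$. It follows that $\Phi>0$ for all $a\le a_0$, and that $\Phi$ has at most one zero beyond $a_0$. Since $\Phi(3)=0.053$ and $\Phi(4)=-0.012$, this zero exists. It solves

$$
\frac{\mathsf E}{\mathsf K}=\frac{33a^2+98a-3}{91a^2+46a-9},\qquad a^*=3.734 . \tag{16}
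$$

At $a^*$ we have $A_+=1.2734$ and $A_-=0.8132$, so that

$$
(e_\mu,\,e_\parallel,\,e_\perp,\,e_\Delta)=(1.023,\ 1.083,\ 0.059,\ 0.168).
$$

The fixed point has $v^*=1$ and $w^*=\epsilon/3.561$, which gives

$$
\eta_\mu=0.287\,\epsilon,\qquad\eta_\parallel=0.304\,\epsilon,\qquad\eta_\perp=0.017\,\epsilon,\qquad\eta_\Delta=0.047\,\epsilon. \tag{17}
$$

The eigenvalues of Eq. (13) are $-\epsilon$, $-\eta_\mu$ and $w^*a^*\Phi'(a^*)=-0.053\,\epsilon$, the last following from Eq. (15). All three are negative.

The fixed point also attracts every solution of Eq. (13) with $a,v,w>0$. To see this, use $s=\int w\,d\ell$ as the flow parameter. If $s$ stayed bounded, $a$ and $v$ would converge and $w$ would grow as $e^{\epsilon\ell}$, which is a contradiction. Hence $s\to\infty$. The first equation then gives $a\to a^*$, the second $v\to1$, and the third $w\to w^*$.

### 3.4 Critical exponents

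We stop the flow when $\tau(\ell)=c_\perp\Lambda_\ell^2$, which gives $1/\nu_\perp=2-v\eta_\mu-\eta_\perp$. In terms of the running parameters at that scale,

$$
\chi\sim\frac1\tau,\qquad \xi_\parallel^2\sim\frac{c_\parallel}\tau,\qquad \xi_z^2\sim\chi\xi_\perp^2,\qquad \phi^2\sim\frac{|\tau|}u,\qquad f\sim\frac{\tau^2}u .
$$

The energy of a correlation volume is of order $\Delta\chi$. To first order in $\epsilon$ we obtain:

| Exponent | Dipolar random field ($\lambda=0$) | New fixed point |
|---|---|---|
| $\nu_\perp$ | $\frac12+\epsilon/12$ | $\frac12+0.076\,\epsilon$ |
| $\nu_\parallel$ | $\frac12+\epsilon/12$ | $\frac12+0.148\,\epsilon$ |
| $\nu_z$ | $1+\epsilon/6$ | $1+0.148\,\epsilon$ |
| $\alpha$ | $\epsilon/6$ | $0.144\,\epsilon$ |
| $\beta$ | $\frac12-\epsilon/6$ | $\frac12-0.144\,\epsilon$ |
| $\gamma$ | $1+\epsilon/6$ | $1+0.144\,\epsilon$ |
| $\theta$ | $2$ | $2+0.031\,\epsilon$ |

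The new exponents satisfy Eq. (6) and the modified hyperscaling law

$$
2-\alpha=(d-2-\theta)\nu_\perp+\nu_\parallel+\nu_z .
$$

The exponent $\theta=2+\eta_\Delta-\eta_\perp$ differs from 2 already at first order. Dimensional reduction, which holds to all orders in the short-range problem [17], therefore fails here at one loop. The combination $(\tilde\mu_\parallel/\mu_\perp)(\xi_\perp/\xi_\parallel)^2$ tends to the universal number $a^*+O(\epsilon)$.

### 3.5 Low symmetry of the scheelite lattice

The scheelite structure has no mirror plane containing the $c$ axis. Both $C$ and $Q$ may therefore contain a term $p_\parallel p_1$, where $1$ is one of the $\perp$ directions. The shear $p_1\to p_1+{\rm const}\times p_\parallel$ leaves the vertex unchanged and removes this term from $C$. One coupling $\zeta$ remains, defined on the unit sphere by $Q\to Q+2\zeta\hat p_\parallel\hat p_1$.

To first order in $\zeta$,

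$$
\delta b_\parallel=\zeta\,\hat p_\parallel\hat p_1\Big(\frac{2at}{Q^2}-\frac1Q\Big),\qquad \delta b_1=\zeta\,t\Big(\frac{2\hat p_1^2}{Q^2}-\frac1Q\Big).
$$

Equation (11) then generates $\delta c_{\parallel1}=\zeta wJ\,d\ell$, with

$$
\begin{aligned}
J&=\Big\langle Q^{-3/2}\Big\{\frac{t(1-t)}3\Big[3-5t+\frac{18t-13}Q+\frac{5(1-t)}{Q^2}\Big]-3t^2\Big\}\Big\rangle\\
&=\frac{(3a^3+76a^2+111a+2)A_--(35a^2+154a+3)A_+}{3a\kappa^3}.
\end{aligned}
$$

The cross term in $Q$ is not renormalized. Shearing away $\delta c_{\parallel1}$ and rescaling $p_\parallel$ gives

$$
\frac{d\ln\zeta}{d\ell}=-\tfrac12(\eta_\parallel-\eta_\perp)-wJ .
$$

Since $J(a^*)=-0.132$, the eigenvalue is $-0.107\,\epsilon$. The fixed point is thus stable for the actual symmetry of the crystal.

### 3.6 Open questions regarding the transition in three dimensions

The material corresponds to $\epsilon=2$, where the numbers in the table are not quantitatively reliable. Non-perturbative effects may also intervene, as they do in the short-range problem [18]. Equations (5)–(7) do not rely on the expansion, but we have not established that $\alpha_0>0$ in $d=3$.

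Two indications favour a positive value. One is the first-order result $\alpha_0=\epsilon/6$. The other comes from the short-range random field model in four dimensions, which has the same one-loop exponents and for which $\alpha=0.12(1)$ [19]. A direct determination of $\alpha_0$ would decide the matter.

Equation (6) also provides an experimental test. If the specific heat diverges at $B_x\neq0$, the transverse susceptibility at fixed internal field must diverge with it. The critical scattering should then become increasingly anisotropic in the $ab$ plane, with $\xi_\parallel/\xi_\perp\propto|\tau|^{-\alpha/2}$ and an axis that follows the applied field.

The small eigenvalues imply a slow crossover, so large fields are the most favourable. As in Eq. (1), we have neglected magnetoelastic coupling, which can matter very close to any transition with $\alpha>0$ [16].

## 4. Conclusion

The transverse field that creates the random fields in LiHo$_x$Y$_{1-x}$F$_4$ also couples the energy density to the dipolar field. The long-range correlations of the random fields and the quantum fluctuations are irrelevant, but this coupling is relevant whenever the dipolar random field specific heat diverges. Near five dimensions it leads to a new fluctuationless fixed point, whose existence, uniqueness and stability we have shown at one loop. Its signature is a third correlation length exponent, tied to the specific heat by $\alpha=2(\nu_\parallel-\nu_\perp)$. Simulations of the critical behaviour will have to retain the dipolar couplings between transverse and longitudinal moments, which the usual Ising projection discards.
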